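# Rapidity and energy dependence of Tsallis parameters for moving sources in p-p collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tsallis parameters of a pion spectrum are related exactly to those of the emitting fireballs, for any distribution of fireballs in rapidity. The spectrum obeys a wave equation in which this distribution does not appear. The equation replaces the empirical law $T\propto\cosh y$ and gives the fireball parameters in closed form. Optimal bounds are derived for mid-rapidity spectra, and the published energy dependence of $q$ and $T$ is corrected for longitudinal motion. It is also proved that only a single fireball can give an exact Tsallis spectrum at three rapidities.

## 1 Introduction

Information about the particle source in p-p collisions is often read from a few parameters fitted to transverse momentum spectra. A standard choice is the Tsallis form [1,2]

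$$
S\equiv\frac{d^2N}{p_T\,dp_T\,dy}=\frac{gV\,m_T\cosh y}{(2\pi)^2}\left[1+(q-1)\frac{m_T\cosh y}{T}\right]^{\frac{q}{1-q}},\tag{1}
$$

where $m_T=\sqrt{m^2+p_T^2}$, $g$ is the degeneracy and $V$ the volume. The quantity $q-1$ is commonly interpreted as the relative variance of the inverse temperature [3]. The chemical potential is set to zero, since it can be absorbed into $T$ and $V$ [4].

Rybczyński and Włodarczyk [5] fitted Eq. (1) to the NA61/SHINE $\pi^-$ spectra [6] in separate rapidity bins and combined the results with those at higher energies. With $T$ and $\sqrt s$ in GeV they obtained $T(y)\simeq0.09\cosh y$ and

$$
q(s)=1.027\,(\sqrt s)^{0.01326},\qquad T(s)=0.1014\,(\sqrt s)^{-0.03262}.\tag{2}
$$

A similar energy dependence was found in Ref. [7]. Recently the growth of the fitted temperature with rapidity has been interpreted as a passage into the chirally restored phase [8].

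Equation (1) describes one fireball at rest, whereas the real source is spread along the beam. Superpositions of moving fireballs have been studied with Boltzmann statistics [9] and with Tsallis statistics [10–12]. These studies choose a rapidity profile for the fireballs and integrate over it numerically. The rapidity-integrated spectrum is known to be independent of that profile [9].

In this paper no form is chosen for the profile. We derive an exact equation that fixes the fireball parameters from the spectrum near any one rapidity (Sect. 2). We then obtain optimal bounds on them from the mid-rapidity spectrum alone and use both results to correct Eq. (2) (Sect. 3). Finally, we determine when Eq. (1) can hold exactly in several rapidity bins (Sect. 4). Only longitudinal motion is considered.

## 2 Analysis of transverse momentum distributions

It is convenient to work with

$$
F(m_T,y)=\int_{m_T}^\infty S(m_T',y)\,\frac{dm_T'}{m_T'},\qquad S=-\theta F,\qquad\theta\equiv m_T\frac{\partial}{\partial m_T}.\tag{3}
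$$

For Eq. (1), $F=gVT(2\pi)^{-2}[1+(q-1)m_T\cosh y/T]^{1/(1-q)}$. Fireballs with parameters $q_*$, $T_*$ and rapidities $\eta$ therefore give

$$
F=\int d\rho(\eta)\left[1+\frac{m_T\cosh(y-\eta)}{\Lambda}\right]^{-n},\qquad n=\frac1{q_*-1},\quad\Lambda=nT_* .\tag{4}
$$

This is the model of Ref. [10], but $\rho$ is now any positive measure whose mass in unit intervals is bounded. Constant density is the Bjorken plateau [13]. We assume $1<q_*<5/4$. The Boltzmann case is the limit $n\to\infty$ at fixed $T_*$.

Define the measurable moments

$$
a_k(y)=\frac1{k!}\int_m^\infty(m_T-m)^k\,S\,\frac{dm_T}{m_T},\qquad k\ge0 .\tag{5}
$$

For $m=0$, the quantities $2a_2$, $3a_3/a_2$ and $12a_4/a_2$ are $dN/dy$, $\langle p_T\rangle$ and $\langle p_T^2\rangle$. Put $v=1/\cosh(y-\eta)$ and $\varepsilon=m/\Lambda$. Elementary integration of Eq. (4) gives, for $k<n$,

$$
a_k=\frac{\Lambda^k}{(n-1)\cdots(n-k)}\int d\rho\,\Big(1+\frac\varepsilon v\Big)^{-n}(v+\varepsilon)^k .\tag{6}
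$$

For the single fireball of Eq. (1) this implies

$$
\tau\equiv\frac{a_3}{a_2}=\frac{T/\cosh y+(q-1)m}{4-3q},\qquad\frac{a_2a_4}{a_3^2}=r(q)\equiv\frac{4-3q}{5-4q}.\tag{7}
$$

We use Eq. (7) to *define* $q(y)$ and $T(y)$ for any spectrum. They equal the fitted parameters whenever the fit reproduces these two ratios.

Let $\langle\cdot\rangle$ denote the average over fireballs with the normalized weight

$$
d\rho\;v^2h(v),\qquad h(v)=\Big(\frac v{v+\varepsilon}\Big)^{n-2}.\tag{8}
$$

Equation (6) gives $\tau=\Lambda(\langle v\rangle+\varepsilon)/(n-3)$. Comparing Eqs. (6) and (7), we find for every mass and rapidity

$$
r(q)=r(q_*)\left[1+\frac{\mathrm{Var}\,v}{(\langle v\rangle+\varepsilon)^2}\right],\qquad
T_*\langle v\rangle=\frac{T}{\cosh y}+(q-q_*)(3\tau+m).\tag{9}
$$

Since $r$ is increasing and $v\le1$, it follows that

$$
q(y)\ge q_*,\qquad T(y)\le T_*\cosh y .\tag{10}
$$

Both inequalities are strict if $\rho$ has a density. The fitted mid-rapidity values thus cannot be the fireball parameters, as was assumed in Ref. [10]. On a plateau the averages do not depend on $y$, so $q$ is constant and $T\propto\cosh y$, as boost invariance requires.

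The averages in Eq. (9) still depend on $\rho$. Our main result removes this dependence. *For every $\rho$,*

$$
\boxed{\;T_*^2\left(\theta^2-\partial_y^2\right)F=m_T^2\,\big[1+(q_*-1)\theta\big]\big[q_*+(q_*-1)\theta\big]F\;}\tag{11}
$$

To prove it, write the kernel in Eq. (4) as $f(x)=(1+x)^{-n}$ with $x=m_T\cosh(y-\eta)/\Lambda$. We have $\theta x=\partial_y^2x=x$ and $(\partial_yx)^2=x^2-m_T^2/\Lambda^2$. Hence

$$
(\theta^2-\partial_y^2)f=\frac{m_T^2}{\Lambda^2}\,f''(x).
$$

Next, $(\theta+n)f=n(1+x)^{-n-1}$, and so

$$
(\theta+n+1)(\theta+n)f=n(n+1)(1+x)^{-n-2}=f''(x).
$$

Neither operator contains $\eta$. The derivatives of $f$ with respect to $y$ and $\ln m_T$ are bounded by constant multiples of $f$, so we may integrate over $\rho$. This gives Eq. (11).

For $q_*\to1$, Eq. (11) is a Klein–Gordon equation in the $(E,p_z)$ plane. If $T_*$ varies between fireballs at fixed $q_*$, the same proof applies with $T_*^{-2}$ replaced by its average with weight $d\rho\,f''$. The equation then measures a local temperature in the fireball rest frames.

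For common $T_*$, the spectrum in any open region of $(m_T,y)$ fixes the pair $(q_*,T_*)$ uniquely. Indeed, $F$ is analytic in $m_T$ and behaves as $m_T^{-n}$ at infinity, which fixes $n$. Equation (11) then fixes $T_*$, because $f''>0$.

For use with data we convert Eq. (11) into sum rules. For a function $G(m_T)$ define

$$
G_k=\int_m^\infty\frac{(m_T-m)^{k-1}}{(k-1)!}\,G\,dm_T,\qquad G_0=G(m),\qquad G_{-1}=-G'(m).
$$

Then $F_k=a_k$, where $a_{-1}\equiv S(m,y)/m$. Integration by parts and expansion of $m_T^2$ about $m$ give

$$
(\theta G)_k=-kG_k-mG_{k-1},\qquad(m_T^2G)_k=m^2G_k+2kmG_{k+1}+k(k+1)G_{k+2}.
$$

Applying these to Eq. (11) yields, for $1\le k<n-2$,

$$
\Lambda^2\left[k^2a_k+(2k-1)m\,a_{k-1}+m^2a_{k-2}-\frac{d^2a_k}{dy^2}\right]=m^2b_k+2km\,b_{k+1}+k(k+1)\,b_{k+2},\tag{12}
$$

$$
b_j=(n-j)(n-j+1)\,a_j-2(n-j+1)\,m\,a_{j-1}+m^2a_{j-2}.
$$

The bracket contains only measured quantities, and the right-hand side is quadratic in $n$. Eliminating $\Lambda^2$ between two sum rules therefore leaves a quadratic equation for $n$, after which $T_*=\Lambda/n$. Different rapidities and different $k$ must give the same pair, which tests the model.

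For $m=0$ the rule $k=2$ becomes, with $\mathcal N=dN/dy$,

$$
T(y)=T_*\cosh y\,\sqrt{\frac23\,\frac{(4-3q)(5-4q)}{(4-3q_*)(5-4q_*)}\left(1-\frac{\mathcal N''(y)}{4\,\mathcal N(y)}\right)} .\tag{13}
$$

This is the exact counterpart of the empirical law $T\propto\cosh y$, and Eq. (12) extends it to any mass. The correction is set by the measured curvature of the rapidity distribution. As a check, one fireball at rest has $\mathcal N\propto\cosh^{-2}y$ and $q=q_*$, and Eq. (13) returns $T=T_*$.

## 3 Energy dependence of parameters

At most energies only the mid-rapidity spectrum is available, and Eq. (12) cannot be used without further input. Suppose that $\rho$ has an even density that does not increase with $|\eta|$. Let the subscript $B$ refer to the Bjorken plateau with the same $q_*$, $T_*$ and $m$. *Then at $y=0$*

$$
\frac\pi4\le\langle v\rangle_B\le\langle v\rangle\le1,\qquad\mathrm{Var}\,v\le\mathrm{Var}_B\,v\le\frac23-\frac{\pi^2}{16}.\tag{14}
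$$

By Eq. (9), the plateau gives the largest $q$ at every mass. Equations (9) and (14) also give the explicit bounds

$$
\frac{3\pi^2}{32}\,r(q)\le r(q_*)\le r(q),\qquad
T\le T_*\le\frac4\pi\big[T+(q-q_*)(3\tau+m)\big].\tag{15}
$$

The constants are optimal. One side of each bound is reached by a fireball at rest, and the other by a plateau with $m=0$. Setting $q_*=1$ shows that longitudinal motion of Boltzmann fireballs with a common temperature can produce at most

$$
q=\frac{160-12\pi^2}{128-9\pi^2}\simeq1.061 .\tag{16}
$$

The proof of Eq. (14) has two steps. Both use the sign-change method of Karlin and Novikoff [14].

*Step 1.* We show that $\sigma_B\equiv(\mathrm{Var}_B\,v)^{1/2}$ satisfies

$$
\sigma_B\ge1-\langle v\rangle_B .\tag{17}
$$

Put $\xi=1-v$. For $m=0$ we have $h=1$, and $\xi$ has the density

$$
w_0(\xi)=\frac{1-\xi}{\sqrt{\xi(2-\xi)}},\qquad0<\xi<1 .
$$

Its mean is $1-\pi/4$ and its variance is $2/3-\pi^2/16$. The variance exceeds the squared mean by $\pi/2-1/3-\pi^2/8=0.0037\ldots$, which proves Eq. (17) for $m=0$.

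For $m>0$ the density is proportional to $w_0(\xi)h(1-\xi)$, where

$$
\frac{h'(v)}{h(v)}=\frac{\zeta}{v(v+\varepsilon)},\qquad\zeta=(n-2)\varepsilon>0 .
$$

The Boltzmann case corresponds to $\varepsilon=0$ and $\zeta=m/T_*$. Since $h$ increases with $v$, the ratio $\lambda=\langle\xi\rangle_B/(1-\pi/4)$ is less than one.

Let $w(t)$ be the density of $t=\xi/\lambda$. It has the same mean as $w_0$. For $0<t<1$ and $v=1-\lambda t$, differentiation gives

$$
v(v+\varepsilon)\frac{d}{dt}\ln\frac{w(t)}{w_0(t)}=(1-\lambda)(v+\varepsilon)C(t)-\lambda\zeta,\qquad
C=\frac1{1-t}-\frac1{2-t}\,\frac v{1+v}.\tag{18}
$$

The factor $v/(1+v)$ is positive, decreases with $t$ and is at most $1/2$. Hence $dC/dt\ge1/2$. Moreover,

$$
\frac{d}{dt}\frac v{1-t}=\frac{1-\lambda}{(1-t)^2}\ge1-\lambda,\qquad
\frac{d}{dt}\frac v{2-t}=\frac{1-2\lambda}{(2-t)^2}\le1-\lambda ,
$$

so $d(vC)/dt\ge(1-\lambda)/2$. The right-hand side of Eq. (18) is therefore increasing, and it changes sign at most once, from negative to positive.

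It follows that the set where $w<w_0$ is an interval $(t_1,t_2)$. Everywhere else $w\ge w_0$, including $t>1$, where $w_0$ vanishes. Thus

$$
\int(t-t_1)(t-t_2)(w-w_0)\,dt\ge0 .
$$

The two densities have equal norms and means, so $w$ has at least the variance of $w_0$. The variance of $\xi$ then exceeds its squared mean, which is Eq. (17).

*Step 2.* Let $\varphi(\eta)$ have zero plateau average, with $\varphi\le0$ for $|\eta|<\eta_0$ and $\varphi\ge0$ for $|\eta|>\eta_0$. As $\rho$ does not increase with $|\eta|$,

$$
\int\varphi\,v^2h\,\rho\,d\eta=\int\varphi\,v^2h\,[\rho(\eta)-\rho(\eta_0)]\,d\eta\le0 .
$$

The choice $\varphi=\langle v\rangle_B-v$ gives $\langle v\rangle\ge\langle v\rangle_B$.

Now take $\varphi=(v-\langle v\rangle_B)^2-\sigma_B^2$. By Eq. (17), its upper root lies at $v\ge1$, so it has the required sign pattern. Therefore

$$
\mathrm{Var}\,v\le\big\langle(v-\langle v\rangle_B)^2\big\rangle\le\sigma_B^2 .
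$$

Finally, $h$ is itself even and non-increasing in $|\eta|$. Applying the $m=0$ result to the density $\rho=h$ gives the numerical limits in Eq. (14). This completes the proof.

Table 1 applies these results to the central values of Eq. (2), with $m=139.6$ MeV. It is an evaluation of the formulas above, and no new fit is involved. It assumes that the published fits reproduce the moments used.

**Table 1.** Fitted parameters from Eq. (2), ranges allowed by Eq. (15), and solutions of Eq. (12) for $k=2,3$ without the curvature term. Temperatures are in MeV.

| $\sqrt s$ (GeV) | $q$ | $T$ | allowed $q_*$ | allowed $T_*$ | $q_*$, Eq. (12) | $T_*$, Eq. (12) |
|---|---|---|---|---|---|---|
| 6.27 | 1.0523 | 95.5 | 1–1.053 | 95–156 | 1.031 | 123 |
| 17.27 | 1.0665 | 92.4 | 1.008–1.067 | 92–156 | 1.049 | 118 |
| 200 | 1.1017 | 85.3 | 1.062–1.102 | 85–137 | 1.091 | 107 |
| 7000 | 1.1549 | 76.0 | 1.136–1.155 | 76–113 | 1.152 | 92 |

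The ranges of $q_*$ at 6.27, 200 and 7000 GeV are disjoint. The rise of $q$ with energy therefore cannot be caused by the widening of a profile of this class.

The last two columns omit the curvature term. This is exact on a plateau. It is also exact for the rapidity-integrated moments of any finite source, because $\int a_k''\,dy=0$. If $q$ is constant in $y$ and $T\propto\cosh y$, the integrated moments have the same ratios as those at $y=0$. We adopt this approximation at the NA61/SHINE energies.

For example, at 17.27 GeV Eq. (1) gives $a_j/(a_0m^j)=0.7804,\ 0.6558,\ 0.5968,\ 0.5924,\ 0.6466$ for $j=1,\dots,5$. The two sum rules reduce to

$$
0.1567\,n^2-3.920\,n+14.46=0 ,
$$

with roots $20.5$ and $4.5$. The smaller root violates the condition $n>5$, as it does in every row. The resulting temperatures are 21–29% above the fitted ones, and about 40% of $q-1$ at the lowest energy is kinematic.

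These two columns are estimates. The fitted values at NA61/SHINE energies are uncertain by about 0.02 in $q$ and 8 MeV in $T$ [7]. The result also depends on which moments of the fit are trusted. The pair $k=1,2$, which emphasizes the softest pions, gives $q_*=1.023$ and $T_*=133$ MeV at 17.27 GeV. This dependence arises because Eq. (1) cannot be exact at all rapidities for an extended source, as we show next.

## 4 Different parametrizations

Fitting Eq. (1) separately in each rapidity bin looks more general than Eq. (4), since $q$, $T$ and $V$ may all vary. To compare the two, consider the most general superposition of longitudinally moving Boltzmann fireballs,

$$
F=\int d\nu(\beta,\eta)\,e^{-m_T\beta\cosh(y-\eta)},\qquad\beta>0,\quad\nu\ge0 .\tag{19}
$$

By the gamma representation of Ref. [3], this includes Tsallis fireballs whose parameters depend arbitrarily on $\eta$. Laplace representations of $m_T$ spectra were studied in Ref. [15].

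*Suppose that the spectrum of Eq. (19) equals Eq. (1) on an interval of $m_T$ at three rapidities $y_1<y_2<y_3$, with any parameters $q_i\ge1$, $T_i$, $V_i$. Then all fireballs have the same rapidity.*

For the proof, put $X_i=\beta\cosh(y_i-\eta)$. The function $S/m_T$ is the Laplace transform of the distribution of $X_i$ under the measure $X_i\,d\nu$. By uniqueness of this transform, $\nu$ is finite and can be normalized. Each $X_i$ is then gamma distributed with shape $n_i=1/(q_i-1)$, or constant if $q_i=1$.

The ratios $X_i/X_j$ lie between $e^{\pm(y_3-y_1)}$, and the probability of $X_i<x$ behaves as $x^{n_i}$ at small $x$. Hence either all $X_i$ are constant or all $n_i$ equal one value $n$. In the second case the standard deviations are $\sigma_i=\overline{X_i}/\sqrt n$, where the bar denotes the mean under $\nu$.

The addition formula for $\cosh$ gives

$$
X_2=\alpha X_1+\gamma X_3,\qquad
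\alpha=\frac{\sinh(y_3-y_2)}{\sinh(y_3-y_1)}>0,\quad
\gamma=\frac{\sinh(y_2-y_1)}{\sinh(y_3-y_1)}>0 .
$$

Taking means shows that $\sigma_2=\alpha\sigma_1+\gamma\sigma_3$. This is the case of equality in the triangle inequality, so $X_1$ and $X_3$ are perfectly correlated. Because their relative variances are equal, they are proportional.

In both cases $X_1/X_3=\cosh(y_1-\eta)/\cosh(y_3-\eta)$ is constant. This ratio is strictly monotonic in $\eta$, so $\eta$ is constant, as claimed.

Two rapidities are not enough. Take $X_1$ gamma distributed, and obtain $X_3$ from it by a probability-preserving exchange of two short adjacent intervals. Both variables have the same gamma law. Their ratio is close to one but not constant, so it defines a source spread in $\eta$.

A p-p source is symmetric under $\eta\to-\eta$. Exact Tsallis spectra at two different values of $|y|$ therefore force it to be at rest, with $q$, $T$ and $V$ independent of $y$. Within Eq. (19), rapidity-dependent Tsallis parameters can only be effective ones.

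Other Tsallis-like forms need no separate treatment. If each fireball has $E\,d^3N/dp^3\propto[1+(q_*-1)E/T_*]^{q_*/(1-q_*)}$, the invariant spectrum itself has the form of Eq. (4). Equations (11) and (12), written in terms of $n=q_*/(q_*-1)$ and $\Lambda=T_*/(q_*-1)$, then apply to it in place of $F$.

A common chemical potential $\mu$ only changes $\Lambda$ to $nT_*-\mu$ and rescales $\rho$. Our $T_*$ is thus the value at $\mu=0$, and the rapidity dependence does not lift the known degeneracy [4].

## 5 Discussion and conclusions

For Tsallis fireballs moving along the beam, the empirical rapidity law of Ref. [5] is replaced by the exact Eqs. (11)–(13). They determine the fireball parameters from one particle species, without the assumed profiles of Refs. [10–12]. When only mid-rapidity data exist and the profile is peaked at $\eta=0$, Eq. (15) gives optimal mass-independent limits. For the published central values, the rise of $q$ with energy survives the correction, while the fitted $T$ underestimates the fireball temperature.

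These results bear on the interpretation proposed in Ref. [8]. There $\mu$ is proportional to the fitted temperature at fixed $q$ and fixed rescaling of the radius. A plateau of identical fireballs then makes both $T$ and $\mu$ grow as $\cosh y$, although the state of the matter is the same at every rapidity. This growth alone is therefore no evidence for a change of phase. A real change would appear as a rapidity dependence of the solutions of Eq. (12).

Transverse flow, resonance decays and the suppression near the kinematic limit are not included. Where they matter, $q_*$ and $T_*$ remain effective parameters from which only the longitudinal motion has been removed. The moments in Eq. (12) can be formed directly from the two-dimensional NA61/SHINE spectra, which would avoid relying on Eq. (1) inside the acceptance. That analysis has not been carried out here.
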